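# The Number of Stationary Localized States Due to a Cluster of N Nonlinear Impurities in a Perfect 1-D Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the normalized stationary localized (SL) states of a linear chain containing $N$ adjacent impurities with nonlinearity $\chi|\psi|^\sigma$. Gupta and Kundu treated $N=2$ and asked how the number of states depends on $N$. For the cubic equation, $\sigma=2$, we prove that the maximum over $\chi$ of this number is $\frac12 3^N+O(\theta^N)$ with $\theta<3$. The excess over $(3^N-1)/2$ is nevertheless at least the Fibonacci number $F_{N-1}$. For large clusters the maximum is asymptotically attained when $\chi/N>4$, while the count is exponentially smaller when $\chi/N<4\sqrt2/3$. At bounded $\chi/N$, all but $O(\theta^N)$ states have energy close to $3\chi/2N$. Explicit lower bounds are given for every $\sigma>0$.

## I. Introduction

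For a chain that is linear except at $N$ adjacent sites, the discrete nonlinear Schrödinger equation (DNLSE) reads

$$
i\frac{d\psi_m}{dt}=\psi_{m+1}+\psi_{m-1}+\chi_m|\psi_m|^\sigma\psi_m,\qquad m\in\mathbb Z, \tag{1}
$$

with $\chi_m=\chi$ for $1\le m\le N$ and $\chi_m=0$ otherwise. An SL state is a solution $\psi_m=\phi_me^{-iEt}$ with $\sum|\phi_m|^2=1$. States that differ by a constant phase are identified, and mirror images are counted separately. Multiplying $\phi_m$ by $(-1)^m$ reverses the signs of $E$ and $\chi$, so we take $\chi>0$.

The single impurity was studied in [1,2]. Gupta and Kundu [3] gave the phase diagram of the dimer and found at most six states, counting mirror pairs once. They proposed finding the relation between the number of states and the number of impurities. Later work treated a dimer in a Cayley tree [4] and two separated nonlinear sites [5].

For many nonlinear sites, the known counts are at *fixed energy*. When $E$ is large, solutions are labelled by strings of three symbols [6,7]. For $\sigma=2$, Bézout's theorem allows at most $3^N$ solutions at any $E$. The spatial recursion is then a cubic Hénon map, whose real and complex orbits are compared in [8], with quantitative equidistribution of periodic points proved in [9].

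These results do not give the count at *fixed norm*. The energy is then an unknown, a branch may cross the prescribed norm several times, and the linear tails supply further states near the band edge. The algebraic bound derived below is four times the anticontinuum count. Our main result is that the anticontinuum count is nevertheless correct up to an exponentially small relative error.

Section II reduces the problem to a finite system and studies its complex solutions. Section III(A) gives lower bounds for all $\sigma$, Section III(B) determines the maximum for $\sigma=2$, and Section III(C) treats the phase and energy diagrams. Section IV summarizes.

## II. Formalism

An SL state is an $\ell^2$ eigenvector of a real Jacobi operator with potential $\chi_m|\phi_m|^\sigma\ge0$. Such eigenvalues are simple, so $\phi$ may be taken real. Decay in the linear part requires $|E|>2$, and the sign of the potential then gives $E>2$. Write

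$$E=\eta+\eta^{-1},\qquad 0<\eta<1 .$$

As in [3], both tails are geometric with ratio $\eta$. With $u=\chi^{1/\sigma}\phi$ the problem becomes

$$
u_{n-1}+u_{n+1}=Eu_n-|u_n|^\sigma u_n\quad(1\le n\le N),\qquad u_0=\eta u_1,\quad u_{N+1}=\eta u_N, \tag{2}
$$

$$
Q:=\sum_{n=1}^Nu_n^2+\frac{\eta^2(u_1^2+u_N^2)}{1-\eta^2}=\chi^{2/\sigma}. \tag{3}
$$

The number $n_N(\chi)$ of SL states is half the number of real solutions $(\eta,u)$ of (2)–(3) with $0<\eta<1$.

In the rest of this section $\sigma=2$. The letters $C,c$ denote positive constants independent of $N$ and $\chi$.

**Complex solutions.** For independent complex $E$ and $b$, consider

$$
u_n^3=Eu_n-u_{n-1}-u_{n+1},\qquad u_0=bu_1,\quad u_{N+1}=bu_N. \tag{4}
$$

The equation at a site of largest modulus gives

$$\max_n|u_n|^2\le |E|+2\max(1,|b|). \tag{5}$$

System (4) has the form $u_n^3=\sum_mA_{nm}u_m$. The monomials with all exponents at most 2 form a basis of its quotient algebra, so there are $3^N$ solutions counted with multiplicity. Multiplication by a polynomial $p(u)$ is represented by a matrix depending polynomially on $A$, whose eigenvalues are the values of $p$ at the solutions [10, Chs. 2, 4]. Let $\langle\cdot\rangle$ be the average over the $3^N$ solutions.

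**Lemma 1.** For $n\ne m$,

$$
\langle u_n^2\rangle=\tfrac23A_{nn},\qquad \langle u_n^4\rangle=\tfrac23A_{nn}^2,\qquad \langle u_n^2u_m^2\rangle=\tfrac49A_{nn}A_{mm}+\tfrac89A_{nm}A_{mn}.
$$

*Proof.* The average $\langle u^\alpha\rangle$ is a normalized trace, hence a polynomial in $A$. Rescaling the $u_n$ independently shows that a monomial $\prod A_{ij}$ can occur only if $\sum(3e_i-e_j)=\alpha$, where the $e_i$ are the unit vectors. This leaves just the displayed monomials.

Diagonal $A$ gives the coefficients $\frac23,\frac23,\frac49$. The system $x^3=y$, $y^3=x$ has the zero solution and eight solutions with $x^2y^2=1$, which gives $\frac89$. ∎

We use two sums. For a fixed even integer $L$, put

$$
S_1=\sum_{n=1}^Nu_n^2,\qquad S_2=\sum_{n=2}^{N-L}\Big(\sum_{j=0}^{L-1}(-1)^ju_{n+j}^2\Big)^2 .
$$

For $N>L$, and $E,b$ in a bounded set, Lemma 1 gives

$$
\langle S_1\rangle=\tfrac23EN+O(1),\qquad \langle S_2\rangle=\tfrac29(N-L-1)\big[LE^2-8(L-1)\big]. \tag{6}
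$$

The first formula holds for every $N$. Note that $S_2\ge0$ on real solutions, while its average is negative for real $E$ with $E^2<8(L-1)/L$. Detecting nonreal solutions through the trace of a square is Hermite's idea [10, Ch. 2]. We need a quantitative form of it, starting from the usual anticontinuum contraction [6,7].

**Lemma 2.** There is an absolute constant $C_0\ge8$ with the following property. If $R\ge1$, $|b|\le R$ and $|E|\ge C_0R$, the solutions of (4) are

$$u=\sqrt E\,v^s,\qquad s\in\{-1,0,1\}^N,\qquad |v_n^s-s_n|\le\tfrac14 .$$

If $s$ and $s'$ differ at one site, then $\|v^s-v^{s'}\|_1\le5$. For real $E$ and $b$, every $v^s$ is real.

*Proof.* The equation for $v$ is $v_n^3-v_n=-(v_{n-1}+v_{n+1})/E$. For $j=0,\pm1$, let $w_j$ be the local inverse of $v^3-v$ with $w_j(0)=j$. On a fixed small disc, $|w_j-j|\le\frac14$ and $|w_j'|\le2$.

For large $C_0$, the map

$$v\mapsto\Big(w_{s_n}\big(-(v_{n-1}+v_{n+1})/E\big)\Big)_n$$

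preserves the polydisc $|v_n|\le2$. Its Lipschitz constant in $\ell^1$ is at most $4R/|E|\le\frac12$. The $3^N$ fixed points are distinct, so they are all the solutions.

Changing one symbol changes one component of the map by at most $\frac52$, which gives the bound 5. For real parameters the map preserves real vectors. ∎

**Lemma 3.** For each $R\ge1$ and $L$ there is a constant $K$ such that, for $S=S_1$ or $S_2$,

$$
\big\langle \exp\operatorname{Re}\,[t(S-\langle S\rangle)]\big\rangle\le e^{K|t|^2N}\qquad(t\in\mathbb C,\ |E|\le R,\ |b|\le R). \tag{7}
$$

*Proof.* Fix $b$ and $t$. The values of $S-\langle S\rangle$ are the eigenvalues of a matrix polynomial in $E$. They are continuous as a multiset, and locally holomorphic outside a finite set. Hence the left side of (7) is a continuous subharmonic function of $E$. By the maximum principle, it suffices to prove (7) on the circle $|E|=C_0R$.

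On this circle, Lemma 2 identifies $\langle\cdot\rangle$ with the expectation over $N$ independent uniform symbols. The partial derivatives of $S$ are bounded on the polydisc uniformly in $N$. Changing one symbol therefore changes $S$ by a bounded amount.

We now apply the bounded differences inequality [11]: if each of $N$ independent variables affects $f$ by at most $h$, then $\mathbb E\,e^{f-\mathbb Ef}\le e^{Nh^2/8}$. ∎

**The surface of solutions.** Now set $b=\eta$ and $E=\eta+\eta^{-1}$, with $\eta$ complex. By Lemma 2, the solutions are distinct for small $\eta$, and hence for all but finitely many $\eta$.

Discard the branch $u\equiv0$. The other branches form a compact Riemann surface $X$, possibly disconnected, covering the $\eta$-sphere with degree

$$d=3^N-1.$$

For $\eta\ne0,\infty$, its fibre counted with ramification is the multiset of solutions with one copy of $0$ removed. Write $\langle\cdot\rangle_X$ for the average over this fibre. Define

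$$
G=\frac{\eta(1-\eta^2)(Q-\chi)}{N+\chi},\qquad 
g_\tau(\eta)=(1-\eta^2)\Big[\tfrac23(1-\tau)(1+\eta^2)-\tau\eta\Big],\qquad \tau=\frac{\chi}{N+\chi}.
$$

Each SL state gives two zeros of $G$ on $X$, and different states give different zeros. We record three properties of $G$.

(P1) By (5), $G$ is holomorphic over $\mathbb C$ and is $O(|\eta|^4)$ at infinity. Over $|\eta|\le2$ we have $|G|,|g_\tau|\le K_0$, with $K_0$ an absolute constant.

(P2) Fix $\eta_*\in(-1,0)$ with $E(\eta_*)\le-C_0$. By Lemma 2, $Q\le\frac9{16}E\le-1$ on the fibre over $\eta_*$. Thus $|G|\ge c/N$ there, and $G$ does not vanish identically on any component of $X$. Also $g_\tau(\eta_*)>0$ for every $\tau\in[0,1]$.

(P3) We have

$$(N+\chi)(G-g_\tau)=\eta(1-\eta^2)\big(S_1-\tfrac23EN\big)+\eta^3(u_1^2+u_N^2).$$

Fix $\varepsilon>0$. By (5)–(7) and Markov's inequality, $|G-g_\tau|>\varepsilon$ on at most a fraction $Ce^{-cN}$ of each fibre. This holds uniformly on compact subsets of $0<|\eta|\le2$.

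Let $D(\eta)$ be the product of $G$ over the fibre. By (P1) and (P2), it is a nonzero polynomial of degree at most $4d$. Its zeros are the projections of the zeros of $G$, with multiplicity. Hence

$$n_N(\chi)\le2(3^N-1). \tag{8}$$

To improve (8) we must locate these zeros. Property (P3) alone is insufficient, since a few exceptional sheets might carry many zeros. The next lemma excludes this. Sums over zeros include multiplicity, and $dA$ is area in the $\eta$-plane.

**Lemma 4.** Fix $\tau_0\in[0,1]$ and put $g=g_{\tau_0}$. Let $\mathcal K$ be a compact subset of $\Omega=\{0<|\eta|<2,\ g\ne0\}$, and let $\ell=\log^+(|g|/2|G|)$. For all $N,\chi$ with $\tau$ in a fixed neighbourhood of $\tau_0$,

$$\int_{\mathcal K}\langle\ell\rangle_X\,dA\le Ce^{-cN}. \tag{9}$$

Moreover, let $\kappa$ be a fixed smooth real function, compactly supported in $|\eta|<2$, with $\operatorname{supp}\nabla\kappa\subset\mathcal K$. Then

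$$
\Big|\sum_{G=0}\kappa-d\sum_{g=0}\kappa\Big|\le Cd\,e^{-cN}. \tag{10}
$$

*Proof.* Choose a connected open set $W\Subset\Omega$ containing $\mathcal K$ and $\eta_*$. Over $W$ put $\zeta=G/g-1$. By (P1), $|\zeta|\le B$ for a constant $B\ge2$. By (P3), when $\tau$ is close to $\tau_0$, we have $|\zeta|>\frac12$ on at most a fraction $Ce^{-c_0N}$ of each fibre.

Let

$$
k=\Big\lceil \frac{c_0N}{2\log 2B}\Big\rceil,\qquad T=\sum_{j=1}^k\frac{(-1)^{j-1}\zeta^j}{j},\qquad \lambda=\log|1+\zeta|-\operatorname{Re}T .
$$

The function $\langle T\rangle_X$ is holomorphic on $W$. Hence $U=\langle\lambda\rangle_X$ is subharmonic there.

If $|\zeta|\le\frac12$, then $\ell=0$ and $|\lambda|\le2^{-k}$. In all cases,

$$\lambda+\ell=\max(\log|1+\zeta|,-\log2)-\operatorname{Re}T,$$

which has modulus at most $2(2B)^k$. By the choice of $k$,

$$U=-\langle\ell\rangle_X+O(e^{-cN})\quad\text{uniformly on }W. \tag{11}$$

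In particular, $U\le Ce^{-cN}$. Over $\eta_*$, (P2) gives $\ell\le C+\log N$, and $\ell$ vanishes outside an exponentially small fraction of the fibre. After decreasing $c$, we obtain $U(\eta_*)\ge-Ce^{-cN}$.

A sequence of nonpositive subharmonic functions on a connected open set either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [12, Thm. 4.1.9]. By scaling, every subharmonic $w\le0$ on $W$ therefore satisfies

$$\int_{\mathcal K}|w|\,dA\le C|w(\eta_*)| .$$

Applied to $U-Ce^{-cN}$, this gives $\int_{\mathcal K}|U|\,dA\le Ce^{-cN}$. Together with (11), it proves (9).

Finally, the Poincaré–Lelong formula gives

$$
\sum_{G=0}\kappa-d\sum_{g=0}\kappa=\frac1{2\pi}\int\log\frac{|D|}{|g|^d}\,\Delta\kappa\,dA=\frac d{2\pi}\int\big(U+\operatorname{Re}\langle T\rangle_X\big)\Delta\kappa\,dA .
$$

The second term contributes nothing, because $\langle T\rangle_X\Delta\kappa=4\bar\partial(\langle T\rangle_X\,\partial\kappa)$ and $\partial\kappa$ has compact support in $W$. The $L^1$ bound on $U$ now proves (10). ∎

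Since $g_\tau(1)=0$, about $d$ zeros of $G$ lie near the band edge. To show that few of them are real, we count them with a weight.

**Lemma 5.** Let $\kappa$ be smooth, real and compactly supported in $0<|\eta|<2$. Let $\Psi$ be holomorphic on the part of $X$ over this punctured disc. Then

$$
\sum_{G=0}\kappa^2|\Psi|^2\le C_\kappa\,d\int_{\operatorname{supp}\nabla\kappa}\Big\langle|\Psi|^2\log\frac{K_0}{|G|}\Big\rangle_X dA, \tag{12}
$$

where $C_\kappa$ depends only on $\kappa$.

*Proof.* In any local coordinate on $X$,

$$
\partial\bar\partial(\kappa^2|\Psi|^2)=|\kappa\,\partial\Psi+2\Psi\,\partial\kappa|^2+|\Psi|^2\big(\partial\bar\partial(\kappa^2)-4|\partial\kappa|^2\big).
$$

Thus the Laplacian of $\kappa^2|\Psi|^2$, as a measure on $X$, is at least $-C|\Psi|^2\mathbf 1_{\operatorname{supp}\nabla\kappa}$ times the pullback of $dA$.

By Poincaré–Lelong on $X$, the integral of $\log(|G|/K_0)$ against this measure equals $2\pi$ times the left side of (12). Since $\log(|G|/K_0)\le0$, the inequality follows. ∎

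## III. Results and discussions

### (A) Lower bounds for arbitrary σ

Put

$$f(x)=Ex-|x|^\sigma x,\qquad a=(E+2)^{1/\sigma},\qquad x_c=\Big(\frac E{\sigma+1}\Big)^{1/\sigma}.$$

Then $f(a)=-2a$. Also, $f(x_c)\ge2a$ exactly when $E\ge E_\sigma$, where $E_\sigma$ is the unique positive root of

$$\sigma^\sigma\Big(\frac E{\sigma+1}\Big)^{\sigma+1}=2^\sigma(E+2).$$

At $E=2$ we have $f(x_c)<2x_c<2a$, so $E_\sigma>2$. Let $\eta_\sigma\in(0,1)$ correspond to $E_\sigma$. Let $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers.

**Theorem 1.** Let $\sigma>0$ and

$$\chi>(E_\sigma+2)\Big(N+\frac{2\eta_\sigma^2}{1-\eta_\sigma^2}\Big)^{\sigma/2}. \tag{13}$$

There are at least $(3^N-1)/2$ SL states with $E>E_\sigma$. If $\sigma\ge2$, there are at least $F_{N-1}$ further states with $E<E_\sigma$.

*Proof.* We use the Poincaré–Miranda theorem. A continuous map from a box to a space of the same dimension has a zero if each component has opposite weak signs on the corresponding pair of faces. We apply it in the variables $(u,\eta)$, with components

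$$\Phi_n=f(u_n)-u_{n-1}-u_{n+1}\quad\text{and}\quad Q-\chi^{2/\sigma}.$$

Intervals that depend on $\eta$ are parametrized affinely by $[0,1]$. In every box below $|u_n|\le a$, so (13) gives $Q<\chi^{2/\sigma}$ on the face $\eta=\eta_\sigma$.

For the first family we use the standard horseshoe intervals

$$I_{-1}=[-a,-x_c],\qquad I_0=[-x_c,x_c],\qquad I_1=[x_c,a].$$

Given a nonzero string $s$, take $u_n\in I_{s_n}$ and $\eta\in[\delta,\eta_\sigma]$. Since $|u_{n-1}+u_{n+1}|\le2a$, each $\Phi_n$ has the required signs. On the face $\eta=\delta$ we have $Q\ge x_c^2>\chi^{2/\sigma}$ if $\delta$ is small.

The resulting solution has $E>E_\sigma$, so no $u_n$ equals $\pm x_c$. Different strings therefore give different solutions, $3^N-1$ in all.

For the second family let $\sigma\ge2$, so that $a\le\sqrt{E+2}\le E$. Take a string $s\in\{\pm1\}^N$ in which every site has a neighbour of opposite sign within the cluster. Let $s_nu_n\in[1,a]$ and $\eta\in[\eta_\sigma,1-\delta]$. If $s_n=1$, then

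$$f(a)=-2a\le u_{n-1}+u_{n+1}\le a-1\le E-1=f(1).$$

Hence $\Phi_n$ has the required signs, and the case $s_n=-1$ is symmetric. On the face $\eta=1-\delta$, the bound $Q\ge2\eta^2/(1-\eta^2)$ gives $Q>\chi^{2/\sigma}$ for small $\delta$.

These strings have runs of length 1 or 2, with first and last runs of length 1. Up to overall sign there are $F_{N-1}$ of them. ∎

For $\sigma=2$ we have $E_\sigma=6$, and (13) holds whenever $\chi\ge8N+\frac12$. At $N=2$ the theorem gives five states. This agrees with the dimer at large $\chi$, where one finds four states when the asymmetric mirror pair is counted once [3].

### (B) The maximum number of SL states for σ = 2

We first show that low-energy states are exponentially rare, whatever the value of $\chi$.

**Proposition.** Let $2<E_1<2\sqrt2$. For all $N$ and $\chi>0$, at most $C3^Ne^{-cN}$ SL states have $E\le E_1$.

*Proof.* Choose an even $L$ with $LE_1^2<8(L-1)$. By (6), there is $\delta>0$ such that $\langle S_2\rangle\le-\delta N$ for $2\le E\le E_1$ and $N\ge2L+2$. Smaller $N$ are covered by (8).

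Fix $\tau_0\in[0,1]$, and let $\eta_1$ correspond to $E_1$. Choose $\kappa$ as in Lemma 5, equal to 1 near $[\eta_1,1]$, such that $\mathcal K=\operatorname{supp}\nabla\kappa$ contains no zero of $g=g_{\tau_0}$. For $t>0$ put

$$\Psi=\exp\big[\tfrac t2(S_2-\langle S_2\rangle-\delta N)\big].$$

At a real solution with $\eta\in[\eta_1,1)$ we have $S_2\ge0$, and hence $|\Psi|\ge1$. The left side of (12) therefore bounds the number of states in question.

Over $\mathcal K$, Lemma 3 and (5) give

$$\langle|\Psi|^2\rangle_X\le\tfrac32e^{(Kt^2-\delta t)N},\qquad |\Psi|^2\le e^{K_1tN},$$

with $K_1$ independent of $t$ and $N$. Also $\log(K_0/|G|)\le C+\ell$ there. By (9), for $\tau$ near $\tau_0$, the right side of (12) is at most

$$Cd\big[e^{(Kt^2-\delta t)N}+e^{(K_1t-c)N}\big],$$

where $c$ does not depend on $t$. For a small fixed $t$, both exponents are negative. Finitely many neighbourhoods of points $\tau_0$ cover $[0,1]$, so the bound is uniform in $\chi$. ∎

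**Theorem 2.** Let $\sigma=2$ and $M_N=\max_\chi n_N(\chi)$. There are constants $C$ and $\theta<3$ such that, for every $N$,

$$
\frac{3^N-1}2+F_{N-1}\ \le\ M_N\ \le\ \min\Big\{\frac{3^N}2+C\theta^N,\ \ 2(3^N-1)\Big\}.
$$

*Proof.* The lower bound is Theorem 1, and the second upper bound is (8). The Proposition with $E_1=\frac52$ bounds the states with $\eta\ge\frac12$ by $C\theta^N$.

For the remaining states, fix $\tau_0$. The polynomial $g_{\tau_0}$ has at most one zero in $|\eta|<1$. Indeed, its second factor has two roots with product 1 if $\tau_0<1$, and equals $-\eta$ if $\tau_0=1$.

Choose $0\le\kappa\le1$ supported in the open unit disc, equal to 1 near $|\eta|\le\frac12$, and locally constant near that zero. For $\tau$ near $\tau_0$, (10) shows that $G$ has at most $d(1+Ce^{-cN})$ zeros over $|\eta|\le\frac12$. Each state accounts for two of them. A finite cover of $[0,1]$ completes the proof. ∎

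If mirror images are identified, as in [3], the leading term becomes $3^N/4$. To see this, note that a state equal to plus or minus its mirror image solves a folded cubic system in at most $\lceil N/2\rceil$ unknowns. The argument for (8), applied to that system, allows only $O(3^{N/2})$ such states.

### (C) Phase diagram and energy diagram of large clusters

**Theorem 3.** Let $\sigma=2$. In each statement, $C$ and $\theta<3$ depend only on the fixed numbers $\rho$ and $\varepsilon$.

1. Let $\rho,\varepsilon>0$ and $\chi\le\rho N$. At most $C\theta^N$ states have $|E-3\chi/2N|\ge\varepsilon$.
2. If $\rho<4\sqrt2/3$ and $\chi\le\rho N$, then $n_N(\chi)\le C\theta^N$.
3. If $\rho>4$ and $\chi\ge\rho N$, then $|n_N(\chi)-\frac123^N|\le C\theta^N$.

*Proof.* (1) By the Proposition, it suffices to consider $\eta\le\frac12$. Fix $\tau_0\le\rho/(1+\rho)$ and put $E_0=3\tau_0/[2(1-\tau_0)]$. With the convention $E(0)=\infty$, the compact set

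$$Z=\{\eta\in[0,\tfrac12]:|E(\eta)-E_0|\ge\varepsilon/2\}$$

contains no zero of $g_{\tau_0}$. For $\tau$ near $\tau_0$, every remaining state to be counted has $\eta\in Z$.

Apply (10) with $\kappa\ge0$ equal to 1 near $Z$ and vanishing near all zeros of $g_{\tau_0}$. Then take a finite cover of the range of $\tau_0$.

(2) Choose $E_1$ with $\max(2,3\rho/2)<E_1<2\sqrt2$. The Proposition bounds the states with $E\le E_1$. Part (1), with $\varepsilon=E_1-3\rho/2$, bounds the others.

(3) The upper bound is Theorem 2. For fixed $E>6$, the Poincaré–Miranda argument in the variables $u$ alone gives a real solution in each of the $3^N$ boxes $\prod I_{s_n}$. These solutions are distinct, so they exhaust the complex solutions. Each is unique in its box and therefore depends continuously on $\eta$.

Fix $E'\in(6,3\rho/2)$. At this energy $Q=S_1+O(1)$. By (6) and (7), $Q<\rho N\le\chi$ for all but $C\theta^N$ strings. On every nonzero branch, $Q\to\infty$ as $\eta\to0$. The intermediate value theorem then gives a solution of $Q=\chi$ on all but $C\theta^N$ branches. ∎

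The normalized count $n_N(\chi)/3^N$ thus passes from $0$ to $\frac12$ within the range $4\sqrt2/3\le\chi/N\le4$. Above this range, at bounded $\chi/N$, all but an exponentially small fraction of the states have energy near $3\chi/2N$.

## IV. Conclusion

For the cubic DNLSE, the question raised in [3] has a sharp asymptotic answer. A cluster of $N$ impurities supports a maximum of $\frac123^N+O(\theta^N)$ SL states, so each added impurity asymptotically triples the number. The error term cannot be made subexponential, because the states of the second family in Theorem 1 already grow like the Fibonacci numbers.

Three questions remain open. We have not found the best value of $\theta$. We have not located the transition inside $4\sqrt2/3\le\chi/N\le4$. For $\sigma\ne2$ we have proved only the lower bounds of Theorem 1, since the upper bound uses the fact that a cubic equation has exactly as many roots as there are anticontinuum symbols.
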